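# Pure Nash Equilibria in Almost All Large Weighted Congestion Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether a weighted congestion game with many small players has an exact Nash equilibrium in pure strategies. Beyond affine and exponential costs such equilibria may fail to exist, and earlier results for large games give only approximate ones. We prove that nonexistence is exceptional. Fix smooth, weakly increasing costs and a sequence of games with $n$ players, comparable weights, and convergent demands. Then, for almost every choice of the constant terms of the costs, all but finitely many of these games have a pure Nash equilibrium.

We also determine the rate. For strongly monotone costs with random constant terms, a game with comparable weights of size at most $w$ lacks a pure equilibrium with probability $O(w^2)$, and this order is optimal. For arbitrary weights the probability is $O(w)$. The constants are polynomial in the number of resources and do not depend on the numbers of players or strategies. As a consequence, tolls of order $w^2$ always suffice to create a pure equilibrium, which is again optimal. Finally, existence with probability tending to one extends to nonmonotone costs and to players who participate at random.

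*MSC:* Primary 91A14; secondary 91A07, 91A43.

## 1. Introduction

*Weighted congestion games* describe networks whose users differ in size and must each commit to a single route. They lie between two models that always have equilibria in pure strategies: the games with identical weights of Rosenthal [20] and the nonatomic games of Wardrop [25]. Weighted games do not inherit this property. Harks and Klimm [16] proved that a class of continuous costs guarantees a pure equilibrium only if it consists of affine functions, or of exponential functions with a common rate. This excludes the polynomial delays that are standard in transportation.

Cominetti, Scarsini, Schröder, and Stier-Moses [10] justified Wardrop's model by showing that the equilibria of weighted games converge to Wardrop equilibria as the weights vanish. Since pure equilibria may not exist, they work with mixed ones. A basic question therefore remains. Wardrop's model depicts a state in which every driver has a route and no reason to leave it. Does such a state exist in the finite games that the model is meant to approximate?

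Small weights alone are not enough. Take four resources, shared by cars of weight $h$ that choose between $\{1,2\}$ and $\{3,4\}$, and trucks of weight $2h$ that choose between $\{1,3\}$ and $\{2,4\}$. If one resource has a quadratic cost, then for arbitrarily small $h$ it can happen that a car and a truck chase each other forever and no profile is stable (Example 1).

This cycle rests on two coincidences, however. The marginal car and the marginal truck must both be indifferent up to order $h^2$, whereas cost differences move in steps of order $h$. This suggests that, if the free-flow times are not finely tuned, the cycle has probability of order $h\cdot h$. We show that no network and no choice of comparable weights can produce a larger order.

### 1.1. Our Contribution

We add a constant $b_e$ to the cost of each resource $e$ and study the set of vectors $b$ for which there is no pure equilibrium. The weights and strategy sets are not perturbed, and all players face the same constants. Let $w$ be the largest weight and $K$ the ratio of the largest weight to the smallest. We prove the following.

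(a) For smooth, strongly monotone costs and random $b$, a pure equilibrium exists with probability $1-O(\min\{w,K^4w^2\})$ (Theorems 1 and 2). The order $w^2$ cannot be improved, even for $K=2$ and four resources (Example 2).

(b) For weakly increasing costs with Lipschitz derivatives, and any sequence of games with $n$ players, bounded $K$, and convergent demands, almost every $b$ yields a pure equilibrium in *all sufficiently large* games of the sequence (Theorem 3). The Wardrop loads are thus limits of loads of exact pure equilibria.

(c) Every game with costs as in (a) and small $w$ has a pure equilibrium after adding tolls of size $O(w^2)$. Without tolls it has a pure $O(w^2)$-equilibrium (Corollary 1). Both orders are optimal (Example 1).

(d) Existence with probability tending to one holds for all continuously differentiable costs, and for players with different weights and different participation probabilities bounded away from zero (Theorem 4).

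The proofs use a potential in which the slopes of the costs are frozen at a suitable point. Near its minimum, this potential misjudges a move of player $i$ by only $O(w\,w_i^2)$. A random linear term typically makes it grow quadratically around its minimizer, which absorbs this error for players of every size. That gives the bound $O(w)$. To reach $O(w^2)$, we show that near-ties in a single direction cannot destroy existence, and that near-ties in two directions are much rarer.

### 1.2. Related Literature

Examples without pure equilibria appear in Libman and Orda [17] and in Fotakis, Kontogiannis, and Spirakis [14]. The latter also found a potential for affine costs. Dunkel and Schulz [12] proved that deciding existence is NP-hard. Existence holds for the costs identified in [16] and for matroid strategy sets, as shown by Ackermann, Röglin, and Vöcking [1].

Beyond these cases, research has turned to approximate equilibria. Christodoulou et al. [9] and Caragiannis and Fanelli [6] obtained multiplicative guarantees for polynomial costs from approximate potentials, and lower bounds are given in [8]. Our potential belongs to this family and reduces to that of [14] for affine costs.

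For large games, Schmeidler's theorem [21] on pure equilibria with a continuum of players has many approximate finite versions; see Azrieli and Shmaya [2]. Closest to our setting, Liu, Oudjane, and Wan [18] used the Shapley–Folkman lemma to obtain pure $O(1/n)$-equilibria in aggregative games, including congestion games. For our narrower class, Corollary 1 gives $O(1/n^2)$. Siialov, Suzdaltsev, and Zhukov [22] recently obtained $(1+o(1))$-approximate equilibria with growing demand and resource-dependent weights.

Carmona and Podczeck [7] proved generic existence of exact pure equilibria in large anonymous games. Their model has a continuum of actions and differentiable payoffs. It does not cover finite strategy sets, over which the players of a Wardrop equilibrium are typically indifferent.

Our perturbation model comes from the smoothed analysis of Spielman and Teng [23]. In congestion games it has been used to study computation when existence is already guaranteed, for example by Giannakopoulos [15]. The two lemmas in our appendix play the role of the isolation lemmas of Mulmuley, Vazirani, and Vazirani [19] and Beier and Vöcking [4], but require no integrality. Their proofs adapt classical ideas of Jensen and Alexandrov (see [11, Appendix]); a qualitative form of generic quadratic growth appears in [5]. The observation that successive movers between two links become lighter is familiar from load balancing [13, 22].

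### 1.3. Organization of the Paper

Section 2 sets up the model and the potential. Sections 3 and 4 prove the bounds of order $w$ and $w^2$, and Section 5 derives almost sure existence. Section 6 gives the lower bounds, Section 7 treats random participation, and Section 8 lists open questions. The two isolation lemmas are stated and proved in the appendix.

## 2. Congestion Games: Definitions and Notations

We fix a set $\mathscr E$ of $m$ resources with continuously differentiable costs $c_e:[0,D]\to\mathbb R$. There is a finite set $\mathscr T$ of types, with nonempty strategy sets $\mathscr S_t\subseteq2^{\mathscr E}$. Strategies are identified with their incidence vectors. We write
$$c(x)=(c_e(x_e))_e,\qquad c'(x)=(c_e'(x_e))_e,\qquad F(x)=\sum_e\int_0^{x_e}c_e(z)\,dz .$$

### 2.1. Weighted and Nonatomic Congestion Games

A *weighted congestion game* $\Gamma$ has finitely many players $i$, with types $t_i$ and weights $w_i>0$ satisfying $\sum_iw_i\le D$. Let
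$$w=\max_iw_i,\qquad w_{\min}=\min_iw_i,\qquad K=w/w_{\min}.$$
A profile $s=(s_i)$, with $s_i\in\mathscr S_{t_i}$, induces the loads $x(s)=\sum_iw_is_i$. For $b\in\mathbb R^{\mathscr E}$, let $\Gamma(b)$ be the game in which player $i$ pays $\sum_{e\in s_i}(c_e(x_e(s))+b_e)$.

A *move* $s\to s'$ changes the strategy of exactly one player $i$. Its *direction* is the nonzero vector $v=s_i'-s_i\in\{0,\pm1\}^{\mathscr E}$. The loads go from $x$ to $x'=x+w_iv$, and the mover's cost changes by
$$G=\sum_{e:\,v_e=1}\big(c_e(x'_e)+b_e\big)-\sum_{e:\,v_e=-1}\big(c_e(x_e)+b_e\big).\tag{1}$$
The move is *improving* if $G<0$. A *pure equilibrium* is a profile with no improving move. A *pure $\eta$-equilibrium* is a profile from which every move has $G\ge-\eta$.

In the *nonatomic game* with demands $(d_t)$, each $d_t$ is split over $\mathscr S_t$. A *Wardrop equilibrium* is a splitting that uses only strategies of minimal cost. For weakly increasing costs, the equilibrium loads are the minimizers of $F(x)+b\cdot x$ over $\sum_td_t\operatorname{conv}\mathscr S_t$ [3].

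We use the following case of [10, Theorem 1].

**Fact 1.** *Consider games with common costs and strategy sets, whose largest weights tend to zero and whose total weights by type tend to $(d_t)$. Every accumulation point of loads of pure equilibria of these games is a Wardrop load vector.*

This follows by passing to the limit in the inequalities $G\ge0$, so the sign of the costs plays no role.

### 2.2. Random Constant Terms

A random vector $b$ is a *$(\sigma,\phi)$-perturbation* if its coordinates are independent, and each is supported on an interval of length $\sigma$ with density at most $\phi/\sigma$. Necessarily $\phi\ge1$, and $\phi=1$ corresponds to the uniform distribution on a cube.

Given $\rho\le\sigma$, cut each interval into $\lfloor\sigma/\rho\rfloor$ equal parts. This partitions the support into cubes with side in $[\rho,2\rho)$, which we call *$\rho$-cells*.

Fix $j$ of the coordinates. Suppose that, in every cell, all sections of a Borel set $A$ parallel to these coordinates have $j$-dimensional measure at most $\eta$. Conditioning on the other coordinates gives
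$$\mathsf P(b\in A)\le(\sigma/\rho)^j(\phi/\sigma)^j\eta=(\phi/\rho)^j\eta.\tag{2}$$
The sets to which we apply (2) are defined by finitely many linear inequalities, so they are Borel.

### 2.3. A Potential with Frozen Slopes

Let $Q(s)=\sum_iw_i^2s_i$. For $a\in\mathbb R^{\mathscr E}$, define
$$\Psi_a^b(s)=F(x(s))+b\cdot x(s)+\tfrac12\,a\cdot Q(s).$$
For $y\le y'$, put
$$R_e(y,y')=\int_y^{y'}(z-y)\big(a_e-c_e'(z)\big)\,dz,\qquad R_e(y',y)=-R_e(y,y').$$

**Lemma 1.** *Every move $s\to s'$ of a player $i$ satisfies*
$$\Psi_a^b(s')-\Psi_a^b(s)=w_iG+\sum_eR_e(x_e,x'_e).\tag{3}$$
*If $|a_e-c_e'|\le\mu$ between $x_e$ and $x_e'$, then $|R_e(x_e,x_e')|\le\mu w_i^2/2$.*

*Proof.* Suppose that $i$ joins $e$, raising its load from $y$ to $y'=y+w_i$. Integration by parts gives
$$\int_y^{y'}c_e(z)\,dz=w_ic_e(y')-\int_y^{y'}(z-y)c_e'(z)\,dz.$$
Also, $\frac12a_ew_i^2=\int_y^{y'}(z-y)a_e\,dz$. Hence $e$ contributes $w_i(c_e(y')+b_e)+R_e(y,y')$ to the change in potential. Leaving $e$ has the opposite effect. Summing over $e$ gives (3), and the bound on $R_e$ is immediate. ∎

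A *$\tau$-minimizer* of a function is a point at which it exceeds its minimum by at most $\tau$.

## 3. Existence with Arbitrary Weights

Let $W$ be the linear span of the differences of two strategies of the same type. In this section and the next we use the following condition, with constants $0<\alpha\le\beta$ and $L>0$.

**Condition (A).** Each $c_e'$ is $L$-Lipschitz, and there are numbers $\alpha_e\ge0$ such that $\alpha_e\le c_e'\le\beta$ on $[0,D]$ and
$$\sum_e\alpha_ev_e^2\ge\alpha\|v\|_2^2\quad\text{for all }v\in W.$$

The case $\alpha_e\equiv\alpha$ is the hypothesis used for the rates in [10, Theorem 5]. Condition (A) also allows some constant costs. For a $(\sigma,\phi)$-perturbation, we set
$$\chi=\beta/\alpha,\qquad\rho=\min\{\sigma,\beta w\},\qquad\Delta=5\chi mw,\qquad\mu=L\Delta,$$
and
$$\varepsilon=\frac{2\phi m^2\mu\Delta}{\rho}=\frac{50\,\phi\,\chi^2m^4L\,w^2}{\min\{\sigma,\beta w\}}.\tag{4}$$
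In particular, $\varepsilon=50\phi\chi m^4Lw/\alpha$ as soon as $\sigma\ge\beta w$.

We first choose slopes that are accurate wherever the potential is nearly minimal.

**Lemma 2.** *Assume (A) and let $b^\circ\in\mathbb R^{\mathscr E}$. There is a point $x^\circ\in[0,D]^{\mathscr E}$ with the following property. If $a=c'(x^\circ)$ and $\|b-b^\circ\|_\infty\le\beta w$, then every $(\beta w^2/2)$-minimizer $s$ of $\Psi_a^b$ satisfies*
$$\|x(s)-x^\circ\|_2\le4\chi mw.$$

*Proof.* Let $\mathscr C$ be the convex hull of the points $(x(s),Q(s))$, and let $\mathscr X$ be its projection on the first component. Differences of points of $\mathscr X$ lie in $W$, so $F$ is strictly convex on $\mathscr X$.

For $y\in\mathscr X$, minimize $F(x)+b^\circ\cdot x+\frac12c'(y)\cdot Q$ over $\mathscr C$. The first component of a minimizer is unique, and by compactness it depends continuously on $y$. Brouwer's theorem gives a fixed point $x^\circ$. Let $(x^\circ,Q^\circ)$ be a corresponding minimizer and let $a=c'(x^\circ)$.

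By first-order optimality, $(x^\circ,Q^\circ)$ minimizes over $\mathscr C$ the linear function
$$\ell(x,Q)=(c(x^\circ)+b^\circ)\cdot x+\tfrac12a\cdot Q .$$
On profiles this function separates, as $\ell(s)=\sum_i\ell_i(s_i)$. Let $\mathscr S_i^\circ$ be the set of minimizers of $\ell_i$. Since $(x^\circ,Q^\circ)$ is a convex combination of $\ell$-minimal profiles,
$$x^\circ\in\sum_iw_i\operatorname{conv}\mathscr S_i^\circ .$$

The Shapley–Folkman lemma [24] states that a point in a sum of convex hulls of subsets of $\mathbb R^m$ has a representation in which all but at most $m$ summands lie in the subsets themselves. Round the exceptional summands independently to strategies in $\mathscr S_i^\circ$, preserving their means. Each contributes at most $mw^2/4$ to the expected squared error. Hence some $\ell$-minimal profile $\bar s$ satisfies
$$\|x(\bar s)-x^\circ\|_2\le r_0:=mw.$$

Up to an additive constant, $\Psi_a^{b^\circ}(s)=\ell(s)+\mathscr D(x(s))$, where
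$$\mathscr D(x)=F(x)-F(x^\circ)-c(x^\circ)\cdot(x-x^\circ).$$
By (A), $\frac\alpha2\|x-x^\circ\|_2^2\le\mathscr D(x)\le\frac\beta2\|x-x^\circ\|_2^2$ on $\mathscr X$.

Let $s$ and $b$ be as in the statement, and put $r=\|x(s)-x^\circ\|_2$. We compare $s$ with $\bar s$, using $\ell(s)\ge\ell(\bar s)$ and $\|b-b^\circ\|_2\le\beta r_0$:
$$\tfrac\alpha2r^2\le\tfrac\beta2r_0^2+\beta r_0(r+r_0)+\tfrac\beta2w^2\le\beta r_0(r+2r_0).$$
If $r>4\chi r_0$, then $r+2r_0<3r/2$, and the display gives $r<3\chi r_0$. This is a contradiction. ∎

For each $\rho$-cell, apply Lemma 2 with $b^\circ$ equal to its center. This attaches to the cell a point $x^\circ$, a vector $a$, and the set of profiles
$$\mathscr P=\{s:\|x(s)-x^\circ\|_\infty\le\Delta\}.$$
None of these depends on the position of $b$ in the cell, and we abbreviate $\Psi^b=\Psi_a^b$.

Suppose that $b$ is in the cell, that $s$ is a $(\beta w^2/2)$-minimizer of $\Psi^b$, and that $s\to s'$ is a move of player $i$. Since $4\chi mw+w\le\Delta$, both $s$ and $s'$ belong to $\mathscr P$. Moreover, $|a_e-c_e'|\le\mu$ within distance $\Delta$ of $x^\circ_e$. Lemma 1 therefore gives
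$$\big|\Psi^b(s')-\Psi^b(s)-w_iG\big|\le\tfrac12m\mu w_i^2.\tag{5}$$

**Theorem 1.** *Let $\Gamma$ satisfy (A), and let $b$ be a $(\sigma,\phi)$-perturbation. Then*
$$\mathsf P\big(\Gamma(b)\text{ has no pure equilibrium}\big)\le\varepsilon .$$

*Proof.* Fix a cell, a resource $e$, and the coordinates of $b$ other than $b_e$. Apply Lemma 4 of the appendix to $\mathscr P$, with $z(s)=x_e(s)$ and $\lambda=m\mu$. Outside a set of values $b_e$ of measure at most $2m\mu\Delta$, every minimizer $s$ of $\Psi^b$ satisfies
$$\Psi^b(s')-\Psi^b(s)\ge\tfrac12m\mu\,(x_e(s')-x_e(s))^2\quad\text{for all }s'\in\mathscr P.\tag{6}$$
By (2) and a union bound, (6) holds for all $e$ with probability at least $1-2\phi m^2\mu\Delta/\rho=1-\varepsilon$.

In that event, consider a move $s\to s'$ of player $i$ from a minimizer $s$. Some load changes by $w_i$, so (6) gives $\Psi^b(s')-\Psi^b(s)\ge\frac12m\mu w_i^2$. By (5), $G\ge0$. Thus $s$ is a pure equilibrium. ∎

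The theorem applies to very small perturbations, and so it has a deterministic consequence.

**Corollary 1.** *Let $\Gamma$ satisfy (A), and suppose that $\sigma:=100\chi^2m^4Lw^2\le\beta w$. Then $\Gamma(b)$ has a pure equilibrium for some tolls $b\in[0,\sigma]^{\mathscr E}$. In particular, $\Gamma(0)$ has a pure $m\sigma$-equilibrium.*

*Proof.* The uniform distribution on $[0,\sigma]^{\mathscr E}$ gives $\varepsilon=1/2$, so a suitable $b$ exists. Removing the tolls changes (1) by at most $m\sigma$. ∎

## 4. The Sharp Rate for Comparable Weights

When the minimizer of the potential is not an equilibrium, we let the players make improving moves from it. This process stops unless there are near-ties in two independent directions.

**Theorem 2.** *Let $\Gamma$ satisfy (A), and let $b$ be a $(\sigma,\phi)$-perturbation. Then*
$$\mathsf P\big(\Gamma(b)\text{ has no pure equilibrium}\big)\le(250\,K^2\varepsilon)^2 .$$

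*Proof.* We may assume that $250K^2\varepsilon<1$. Keep the cells of Section 3 and put $\tau=m\mu w^2$. By (4), $\varepsilon\ge50\chi m^4Lw/\alpha$. Hence
$$\tau=5\chi m^2Lw^3\le\varepsilon\alpha w^2/10<\alpha w_{\min}^2/2.\tag{7}$$
In particular $\tau\le\beta w^2/2$. So (5) applies to every move from a $\tau$-minimizer, with error at most $\tau/2$.

Call a move *critical* if both of its endpoints are $\tau$-minimizers of $\Psi^b$. Call $b$ *degenerate* if there are two critical moves with linearly independent directions.

*Step 1: Degenerate vectors are rare.* Let $b$ be degenerate. There is a pair of resources $\{e,f\}$ on which the two directions project to independent vectors of $\{0,\pm1\}^2$. These vectors have length at most $\sqrt2$, and their determinant is at least $1$ in absolute value.

In the plane $(x_e,x_f)$, each of the two moves traces a segment. The midpoints between a point of one segment and a point of the other fill a parallelogram with both heights at least $w_{\min}/(2\sqrt2)$. Therefore the convex hull of the projected loads of the $\tau$-minimizers contains a disc of radius $\gamma=w_{\min}/6$.

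Fix the pair, the cell, and the other coordinates of $b$. Apply Lemma 5 of the appendix to $\mathscr P$, with $z=(x_e,x_f)$. The values of $(b_e,b_f)$ for which such a disc exists have area at most $256\Delta^2\tau^2/\gamma^4$. By (2) and a union bound over pairs,
$$\mathsf P(b\text{ is degenerate})\le\frac{m^2}{2}\Big(\frac{16\phi\Delta\tau}{\rho\gamma^2}\Big)^2=\frac12(288K^2\varepsilon)^2\le(250K^2\varepsilon)^2 .$$

*Step 2: Nondegenerate games have a pure equilibrium.* Let $b$ be nondegenerate. Then all critical moves have the same direction up to sign. Let $s^0$ minimize $\Psi^b$, and let $s^0\to\dots\to s^k$ be any sequence of improving moves. Denote the weight of the $j$th mover by $\omega_j$ and her cost change by $G_j<0$. We prove by induction on $k$ that:

- (i) consecutive moves have opposite directions, and $\omega_1>\dots>\omega_k$;
- (ii) $s^0,\dots,s^k$ are $(\tau/2)$-minimizers.

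By (i), no player moves twice. A maximal sequence is then finite and ends at a pure equilibrium.

The case $k=0$ is trivial. Assume the claims for $k$, and add an improving move $s^k\to s^{k+1}$. By (5), $s^{k+1}$ is a $\tau$-minimizer, so all $k+1$ moves are critical.

To prove (i) we may suppose that $k\ge1$. Let $x,x',x''$ be the loads of $s^{k-1},s^k,s^{k+1}$, and let $v$ be the direction of move $k$. If move $k+1$ also had direction $v$, then (1) and (A) would give
$$G_{k+1}-G_k=\sum_{v_e=1}\big(c_e(x''_e)-c_e(x'_e)\big)+\sum_{v_e=-1}\big(c_e(x_e)-c_e(x_e')\big)\ge w_{\min}\sum_e\alpha_ev_e^2\ge\alpha w_{\min}.$$
Thus $G_k<-\alpha w_{\min}$. By (5) and (7),
$$\Psi^b(s^k)-\Psi^b(s^{k-1})<-\alpha w_{\min}^2+\tau/2<-\tau/2,$$
which is impossible because $s^{k-1}$ is a $(\tau/2)$-minimizer.

So move $k+1$ has direction $-v$. Now (1) gives
$$0>G_k+G_{k+1}=\sum_{v_e=-1}\big(c_e(x_e-\omega_k+\omega_{k+1})-c_e(x_e)\big).$$
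Since the costs are weakly increasing, $\omega_{k+1}<\omega_k$. This proves (i).

For (ii), we show that the errors in (3) do not accumulate. Fix a resource $e$ whose load changes, and let $I_j$ be the closed interval between $x_e(s^{j-1})$ and $x_e(s^j)$. By (i), $I_1\supseteq I_2\supseteq\dots\supseteq I_{k+1}$. Hence the functions
$$\kappa_j(z)=(z-\min I_j)\,\mathbf 1_{I_j}(z)$$
satisfy $\kappa_1\ge\kappa_2\ge\dots\ge0$, and their alternating sum lies between $0$ and $\kappa_1$. The load of $e$ alternately rises and falls, so
$$\Big|\sum_{j=1}^{k+1}R_e\big(x_e(s^{j-1}),x_e(s^j)\big)\Big|=\Big|\int\sum_{j=1}^{k+1}(-1)^{j-1}\kappa_j(z)\,\big(a_e-c_e'(z)\big)\,dz\Big|\le\mu\int\kappa_1\le\tfrac12\mu w^2 .$$
Summing (3) along the sequence, and using $G_j<0$, we obtain
$$\Psi^b(s^{k+1})-\Psi^b(s^0)\le\tfrac12m\mu w^2=\tau/2.$$
This proves (ii) and completes the induction. ∎

## 5. Almost Sure Existence in Large Games

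When $w$ is of order $1/n$ and $K$ is bounded, the bound of Theorem 2 is summable in $n$. We can also dispense with strong monotonicity: for almost every $b$ it holds automatically, near the Wardrop equilibrium and along the strategies that matter.

**Theorem 3.** *Fix strategy sets and weakly increasing costs with Lipschitz derivatives on $[0,D]$. Let $\Gamma^n$ be weighted congestion games with these data, whose total weights by type converge to $(d_t)$. Suppose that their largest weights $w(n)$ and weight ratios $K(n)$ satisfy*
$$\sum_n\min\{w(n),\,K(n)^4w(n)^2\}<\infty.\tag{8}$$
*Then, for Lebesgue-almost every $b\in\mathbb R^{\mathscr E}$, the game $\Gamma^n(b)$ has a pure equilibrium for all sufficiently large $n$. The loads of these equilibria converge to the unique Wardrop load vector of the limit game.*

*Condition (8) holds whenever $\Gamma^n$ has at least $n$ players and $K(n)=O(n^\theta)$ for some $\theta<1/6$.*

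*Proof.* The last assertion follows from $w(n)\le K(n)D/n$. Note also that (8) forces $w(n)\to0$. Extend the costs affinely to $C^1$ functions on $\mathbb R$, and let $L>0$ be a Lipschitz constant for their derivatives.

*Step 1: Generic strong monotonicity.* Given $\bar b$, choose a Wardrop load vector $\hat x$ of the limit game and put $\hat\pi=c(\hat x)+\bar b$. Let $\mathscr S_t^*$ be the set of strategies of type $t$ that are cheapest at the prices $\hat\pi$. Let $W^*$ be the span of the differences within these sets.

Fix any $s_t\in\mathscr S_t^*$ and put $x_0=\sum_td_ts_t$. Then $\hat\pi\in(W^*)^\perp$ and $\hat x\in x_0+W^*$. Thus $\bar b=\Theta(\hat\pi,\hat x)$, where
$$\Theta:(W^*)^\perp\times(x_0+W^*)\to\mathbb R^{\mathscr E},\qquad\Theta(\pi,x)=\pi-c(x).$$
This is a $C^1$ map between spaces of dimension $m$, so its critical values form a null set by Sard's theorem. Only finitely many such maps arise, one for each family $(\mathscr S_t^*)_t$.

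From now on, let $\bar b$ be a critical value of none of these maps. If $v\in W^*$ and $\sum_ec_e'(\hat x_e)v_e^2=0$, then $c_e'(\hat x_e)v_e=0$ for all $e$. So $(0,v)$ lies in the kernel of the derivative of $\Theta$, and $v=0$. Consequently, for some $\alpha>0$,
$$\sum_ec_e'(\hat x_e)v_e^2\ge2\alpha\|v\|_2^2\quad\text{for all }v\in W^*.$$

*Step 2: Reduced games.* Put $\eta=\alpha/L$. Let $\tilde c_e$ be the $C^1$ function that equals $c_e$ on $[\hat x_e-\eta,\hat x_e+\eta]$ and is affine on each side of this interval. Let $\tilde\Gamma^n$ have the players of $\Gamma^n$, the strategy sets $\mathscr S_t^*$, and the costs $\tilde c_e$. These games satisfy (A) with constants independent of $n$, by taking $\alpha_e=\max\{c_e'(\hat x_e)-\alpha,0\}$.

The reduced nonatomic game has a unique Wardrop load vector $\tilde x(b)$, and $\tilde x(\bar b)=\hat x$. Adding the first-order optimality conditions at $b$ and $\bar b$ gives
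$$\|\tilde x(b)-\hat x\|_2\le\|b-\bar b\|_2/\alpha.$$
Hence there is an open cube $U$ around $\bar b$ such that, for all $b\in U$:

- $\|\tilde x(b)-\hat x\|_\infty\le\eta/2$;
- at the prices $c(\tilde x(b))+b$, every strategy in $\mathscr S_t\setminus\mathscr S_t^*$ is strictly more expensive than every strategy in $\mathscr S_t^*$.

Apply Theorems 1 and 2 to $\tilde\Gamma^n$, with $b$ uniform on $U$. Here $\varepsilon=O(w(n))$. By (8) and the Borel–Cantelli lemma, for almost every $b\in U$ the game $\tilde\Gamma^n(b)$ has a pure equilibrium $s^n$ for all large $n$.

*Step 3: Return to the original games.* Fix such a $b$. By Fact 1, $x(s^n)\to\tilde x(b)$. For large $n$, the loads of $s^n$ and of all its unilateral deviations are therefore within $\eta$ of $\hat x$ in every coordinate, where $\tilde c=c$.

Deviations within $\mathscr S_t^*$ are then unprofitable in $\Gamma^n(b)$, because they are so in $\tilde\Gamma^n(b)$. The other deviations are unprofitable for large $n$ by the second property of $U$. So $s^n$ is a pure equilibrium of $\Gamma^n(b)$.

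Countably many cubes $U$ cover all the vectors $\bar b$ considered above, which proves the existence claim.

Finally, every Wardrop load vector is a supergradient of the concave function $b\mapsto\min_x(F(x)+b\cdot x)$. This function is differentiable almost everywhere, so the Wardrop load vector is unique for almost every $b$. Convergence follows from Fact 1. ∎

**Remark 1.** Theorem 3 covers all polynomial costs with nonnegative coefficients, on any network and with any number of origin-destination pairs.

## 6. Tightness of the Bounds

We return to the game of the introduction. Players of type I have weight $h$ and total weight $d_{\rm I}$, and choose $\{1,2\}$ or $\{3,4\}$. Players of type II have weight $2h$ and total weight $d_{\rm II}$, and choose $\{1,3\}$ or $\{2,4\}$. The costs are
$$c_1(x)=x+g(x),\qquad c_2(x)=c_3(x)=c_4(x)=x,\qquad\text{where }|g'|\le\tfrac12 .$$

A *state* $(p,q)$ records the total weights on $\{1,2\}$ and on $\{1,3\}$. Put
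$$b_{\rm I}=b_1+b_2-b_3-b_4,\qquad b_{\rm II}=b_1+b_3-b_2-b_4.$$
By (1), a move that raises $p$, respectively $q$, changes the mover's cost by
$$G_{\rm I}(p,q)=4p-2d_{\rm I}+2h+b_{\rm I}+g(p+q+h),$$
$$G_{\rm II}(p,q)=4q-2d_{\rm II}+4h+b_{\rm II}+g(p+q+2h).$$
The reverse moves change it by the opposite amounts.

**Lemma 3.** *Let $\gamma>0$. Suppose that a state with $p<d_{\rm I}$ and $q<d_{\rm II}$ satisfies*
$$G_{\rm I}(p,q)\ge\gamma,\quad G_{\rm I}(p,q+2h)\le-\gamma,\quad G_{\rm II}(p,q)\le-\gamma,\quad G_{\rm II}(p+h,q)\ge\gamma.\tag{9}$$
*Then in every profile some player can lower her cost by at least $\gamma$.*

*Proof.* By (9), each move of the cycle
$$(p,q)\to(p,q+2h)\to(p+h,q+2h)\to(p+h,q)\to(p,q)$$
gains at least $\gamma$.

The two values of $G_{\rm I}$ in (9) have opposite signs and differ by at most $h$. The same is true of the two values of $G_{\rm II}$. So all four are at most $h$ in absolute value, and $\gamma\le h$.

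Consider any other state $(p+ih,q+2jh)$, and let $I$ and $J$ be the distances of $i$ and $j$ from $\{0,1\}$. We compare with the nearest value in (9). If $I\ge J$, then $I\ge1$, and moving $i$ toward $\{0,1\}$ gains at least
$$4Ih-\tfrac12(I+2J)h-h>h.$$
If $J>I$, moving $j$ toward $\{0,1\}$ gains at least $8Jh-\frac12(I+2J)h-h>h$. ∎

**Example 1 (fixed quadratic costs).** Let $g(x)=(x-1)^2/8$, $D=3$, and $b=0$. For an integer $l\ge1$, take $h=1/(4l+13/4)$, with $4l+1$ players of type I and $2l+1$ players of type II. Add four players, confined to resources $1,2,3,4$ respectively, with weights
$$h,\qquad h,\qquad h+\tfrac{6}{128}h^2,\qquad h+\tfrac{11}{128}h^2 .$$
Their effect is to replace $g$ by $g(h+\cdot)$ and to set $b_{\rm I}=-\frac{17}{128}h^2$ and $b_{\rm II}=-\frac5{128}h^2$.

Take $p=q=2lh$. Then $4p-2d_{\rm I}+2h=4q-2d_{\rm II}+4h=0$. The shifted function $g$ takes the values $\frac{25}{128}h^2$, $\frac1{128}h^2$, and $\frac9{128}h^2$ at $p+q+h$, $p+q+2h$, and $p+q+3h$. Thus (9) holds with $\gamma=h^2/32$.

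These games satisfy (A) and the hypotheses of Theorem 3, with $K=2$, and none has a pure equilibrium. So "almost every" cannot be replaced by "every" in Theorem 3. Moreover, they have no pure $\eta$-equilibrium for $\eta<h^2/32$, and tolls of absolute value at most $h^2/256$ cannot create a pure equilibrium. Both orders in Corollary 1 are therefore optimal.

**Example 2 (probability of order $w^2$).** Let $h=1/(2l)$, $d_{\rm I}=d_{\rm II}=1$, and
$$g(x)=\frac{h^2}{5}\sin\frac{2\pi x}{3h}.$$
Condition (A) holds with $\alpha=1/2$, $\beta=3/2$, and $L=1$. Put $\gamma_0=\sqrt3h^2/10$.

If $p+q\in3h\mathbb Z$, then $g$ takes the values $\gamma_0,-\gamma_0,0$ at $p+q+h$, $p+q+2h$, and $p+q+3h$. Hence (9) holds for some $\gamma>0$ whenever
$$-\gamma_0<4p-2+2h+b_{\rm I}<0\qquad\text{and}\qquad0<4q-2+4h+b_{\rm II}<\gamma_0 .$$
As $(p,q)$ varies, these conditions describe disjoint squares of area $\gamma_0^2$ in the plane $(b_{\rm I},b_{\rm II})$. The region $[-\frac12,\frac12]^2$ contains $(1+o(1))/(96h^2)$ of them.

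Let $b$ be uniform on $[0,1]^4$. The variables $b_1-b_4$ and $b_2-b_3$ are independent with triangular densities, so $(b_{\rm I},b_{\rm II})$ has density at least $1/8$ on that region. Since $w=2h$,
$$\mathsf P\big(\Gamma(b)\text{ has no pure equilibrium}\big)\ge(1+o(1))\frac{\gamma_0^2}{768h^2}=(1+o(1))\frac{w^2}{102400}.$$
Thus the order $w^2$ in Theorem 2 is optimal over the class of games with these fixed values of $m,K,\alpha,\beta,L$.

**Remark 2.** With amplitude $h/5$ instead of $h^2/5$, the slopes remain in $[1/2,3/2]$, but the same computation gives a probability bounded away from zero. Uniform bounds therefore require some control on the continuity of the slopes.

## 7. Weighted Bernoulli Congestion Games

Games in which players differ both in weight and in probability of participation were proposed for study in [10, Section 8]. In such a game, player $i$ is active with probability $u_i$, independently of the others. A profile $s$ induces random loads $X(s)$, and in this section $x(s)=\mathsf E X(s)$.

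Let $Z_{i,e}$ be the load placed on $e$ by the active players other than $i$. Player $i$ minimizes
$$\sum_{e\in s_i}\big(\mathsf E\,c_e(w_i+Z_{i,e})+b_e\big).$$
We now drop all assumptions on the costs except continuous differentiability. The case $u_i\equiv1$ gives ordinary weighted games.

**Theorem 4.** *Fix $C^1$ costs on $[0,D]$, parameters $\sigma$ and $\phi$, and $u_{\min}>0$. For every $\delta>0$ there is $w_0>0$ with the following property. Consider any game with total weight at most $D$, weights at most $w_0$, and participation probabilities at least $u_{\min}$. Under any $(\sigma,\phi)$-perturbation, it has a pure equilibrium with probability at least $1-\delta$.*

*Proof.* Let $\beta$ bound all $|c_e'|$, and let $\psi$ be a common concave, nondecreasing modulus of continuity of the $c_e'$. Let $\Psi^b_a(s)$ now denote the expectation of the potential of Section 2.3 for the set of active players. Every load has variance at most $wD$. So, for $\|a\|_\infty\le\beta$,
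$$|\Psi_a^b(s)-F(x(s))-b\cdot x(s)|\le m\beta wD.\tag{10}$$

Put $\lambda=\delta\sigma/(2m\phi D)$. Call $b$ *regular* if some profile $s^\circ$, with $x^\circ=x(s^\circ)$, satisfies
$$F(x(s))+b\cdot x(s)\ge F(x^\circ)+b\cdot x^\circ+\tfrac\lambda2\|x(s)-x^\circ\|_\infty^2\quad\text{for all }s.\tag{11}$$
By Lemma 4, applied to each coordinate, $b$ is regular with probability at least $1-m\lambda D\phi/\sigma=1-\delta/2$.

Assume $w\le\min\{1,\sigma^2\}$ and use $\sqrt w$-cells. The cells without a regular point have total probability at most $\delta/2$. In each other cell, fix a regular point $b^\circ$, a corresponding $x^\circ$, and $a=c'(x^\circ)$.

Let $b$ lie in this cell, let $s$ minimize $\Psi_a^b$, and put $r=\|x(s)-x^\circ\|_\infty$. By (10) and (11),
$$\tfrac\lambda2r^2\le2m\beta wD+2m\sqrt w\,r .$$
Hence $r+w\le\Delta:=M\sqrt w$, where $M$ depends only on $m,\beta,D,\lambda$.

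Consider a move $s\to s'$ of player $i$, with cost change $G$. For $z\in[0,w_i]$,
$$|Z_{i,e}+z-x_e^\circ|\le\Delta+|Z_{i,e}-\mathsf EZ_{i,e}|.$$
We condition on the set of active players, apply Lemma 1, and use the concavity of $\psi$. This gives
$$\big|\Psi_a^b(s')-\Psi_a^b(s)-u_iw_iG\big|\le\tfrac12m\mu\,u_iw_i^2,\qquad\text{where }\mu:=\psi\big(\Delta+\sqrt{wD}\big).$$

As in Theorem 1, apply Lemma 4 to the profiles with $\|x(s)-x^\circ\|_\infty\le\Delta$, this time with growth constant $m\mu/u_{\min}$. By (2), the growth inequality fails for some resource with probability at most $2\phi m^2M\mu/u_{\min}$.

When it holds for all resources, the move changes some expected load by $u_iw_i$. It therefore raises the potential by at least $\frac12m\mu u_iw_i^2$, and so $G\ge0$. Thus $s$ is a pure equilibrium. Since $\mu\to0$ as $w\to0$, the total failure probability is at most $\delta$ for small $w$. ∎

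## 8. Conclusions and Perspectives

Pure equilibria can be absent from weighted congestion games with arbitrarily small players, but only for exceptional costs. For almost every choice of the constant terms, large games with comparable weights do have the stable route choices that Wardrop's model describes.

Several questions remain. We do not know whether the factor $K^4$ in Theorem 2 can be removed. For unrestricted weights, the worst-case probability of nonexistence lies between orders $w^2$ and $w$. The cost function in Example 2 depends on $w$, so the probability may decay faster for a fixed analytic cost. We have not optimized the dependence on $m$. Our proofs start from a global minimizer of the potential and do not give an efficient algorithm. Finally, Theorem 4 does not cover the Poisson regime, in which the weights stay fixed and the participation probabilities vanish.

## Appendix. Two Isolation Lemmas

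In both lemmas, $\mathscr P$ is a nonempty finite set and $f:\mathscr P\to\mathbb R$ is arbitrary.

**Lemma 4.** *Let $z:\mathscr P\to\mathbb R$ take values in an interval of length $\ell$, and let $\lambda\ge0$. For all $t\in\mathbb R$ outside a set of measure at most $\lambda\ell$, every minimizer $s$ of $f+tz$ satisfies*
$$f(s')+tz(s')\ge f(s)+tz(s)+\tfrac\lambda2(z(s')-z(s))^2\quad\text{for all }s'\in\mathscr P.$$

*Proof.* We may assume that $\lambda>0$. Put $g=f-\frac\lambda2z^2$. The function $\theta\mapsto\min(g+\theta z)$ is concave and piecewise affine. So there are breakpoints $-\infty=\theta_0<\dots<\theta_k=\infty$ and elements $s_j$ that minimize $g+\theta z$ for $\theta$ between $\theta_{j-1}$ and $\theta_j$. The slopes $z_j=z(s_j)$ are decreasing in $j$.

For such $\theta$, and $t=\theta-\lambda z_j$,
$$f+tz=(g+\theta z)+\tfrac\lambda2(z-z_j)^2-\tfrac\lambda2z_j^2 .$$
Hence $s_j$ satisfies the required inequality at $t$. Any other minimizer must then have $z=z_j$, and satisfies it too.

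These values of $t$ cover $\mathbb R$, except for the gaps $(\theta_j-\lambda z_j,\ \theta_j-\lambda z_{j+1})$. The total length of the gaps is $\lambda(z_1-z_k)\le\lambda\ell$. ∎

**Lemma 5.** *Let $z:\mathscr P\to\mathbb R^2$ take values in a square of side $2\Delta$, and let $\tau,\gamma>0$. Let $A$ be the set of $t\in\mathbb R^2$ for which*
$$\operatorname{conv}\{z(s):s\text{ is a }\tau\text{-minimizer of }f+t\cdot z\}$$
*contains a disc of radius $\gamma$. Then $A$ has area at most $256\Delta^2\tau^2/\gamma^4$.*

*Proof.* Let $V(t)=\min(f+t\cdot z)$. For $t\in A$, let $\zeta(t)$ be the center of such a disc. Testing with the $\tau$-minimizers at $t$ gives, for every $\xi\in\mathbb R^2$,
$$V(t+\xi)\le V(t)+\tau+\xi\cdot\zeta(t)-\gamma\|\xi\|_2 .$$
If $\|y-\zeta(t)\|_2\le\gamma/2$, it follows that
$$V(t+\xi)-y\cdot\xi\le V(t)+\tau-\tfrac\gamma2\|\xi\|_2 .$$
Thus the function $t'\mapsto V(t')-y\cdot t'$ attains its maximum, and all of its maximizers lie within distance $r=2\tau/\gamma$ of $t$.

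Take $t_1,\dots,t_N\in A$ at pairwise distances greater than $2r$. The discs of radius $\gamma/2$ around the points $\zeta(t_j)$ are pairwise disjoint. Indeed, a common point $y$ would yield a maximizer within distance $r$ of two different $t_j$. These discs lie in the square, so $N\le16\Delta^2/(\pi\gamma^2)$.

For a maximal family of this kind, the discs of radius $2r$ around the $t_j$ cover $A$. Their total area is at most $4\pi r^2N\le256\Delta^2\tau^2/\gamma^4$. ∎
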